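\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{Def}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\optoff}{\mathrm{OPT}_{\mathrm{off}}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\one}{\mathbf{1}}

\title{Stationary Prophet Inequalities for\\ Arbitrary Combinatorial Demands}
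\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the stationary prophet inequality problem, perishable items and impatient buyers reach a seller according to Poisson processes. Patel and Wajc (SODA'24) gave a $(c/2)$-competitive algorithm for buyers whose constraints have a $c$-balanced contention resolution scheme (CRS). They also showed that a dependence on $c$, which can be polynomially small, is unavoidable when competing with their ex-ante relaxation.

We show that it is avoidable when competing with the prophet. Posted prices are $2/11$-competitive for \emph{every} downward-closed constraint, and more generally for all XOS valuations. For matroid constraints we obtain the optimal ratio of $1/2$, improving on $0.316$. The algorithm behind the latter result also improves the ex-ante ratio from $c/2$ to $c/(1+c)$ whenever the CRS is sequential, and this function of $c$ is best possible. Whether $1/2$ is achievable for all downward-closed constraints remains open.
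\end{abstract}

\section{Introduction}

A seller of perishable stock must keep choosing between the buyer at hand and a better buyer who may come too late. The choice is harder when buyers want bundles, since the worth of an item then depends on which other items arrive while it is on the shelf.

The classic prophet inequality \cite{KS78} measures the cost of such uncertainty for one item and a finite sequence of buyers. Kessel et al.~\cite{KSSW22}, building on the dynamic matching models of \cite{AS22,CILLN20}, introduced its long-run counterpart, the \emph{stationary prophet inequality} (SPI). Here items are supplied and perish at random times, and the seller's average reward is compared with that of a prophet who knows the future. They proved that the optimal competitive ratio for a single good is $1/2$.

For unit-demand buyers and many goods, the ratio was raised from $0.267$ \cite{KSSW22} to $1-1/\sqrt e$ \cite{PW24}, and then slightly further \cite{AAPS24}. Arnosti, Niazadeh, Nuti and Simon \cite{ANNS26} recently attained the optimal $1/2$, even for non-bipartite matching.

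Less is known for buyers who want bundles. Patel and Wajc \cite{PW24} introduced this setting and tied it to contention resolution. They asked for the optimal ratio under matroid constraints, for guarantees under XOS valuations, and for posted-price mechanisms. Cohen \cite{Coh26} gave $1/2$-competitive static prices for XOS buyers in a two-sided market whose items do not perish. For perishable items and general combinatorial demands, the bounds of \cite{PW24} are the best we know of.

\subsection{Results}

Let $\calF\subseteq 2^\calG$ be downward-closed, and let $\calP_\calF$ be a polytope containing the indicator vectors of its sets. A \emph{contention resolution scheme} (CRS) \cite{CVZ14} receives $z\in\calP_\calF$ and a random set in which each $i$ is active independently with probability $z_i$. It selects a feasible set of active elements. It is \emph{$c$-balanced} if it selects each $i$ with probability at least $c z_i$.

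The main theorem of \cite{PW24} states that if $c$ is the best achievable balance, then the best ratio against an ex-ante linear program lies between $c/2$ and $c$. This guarantee can be very small. If $n$ goods form $\sqrt n$ equal groups, and a buyer may take any subset of one group, then $c=O(\log n/\sqrt n)$. Our main result is that against the prophet, no hypothesis on the constraint is needed.

\begin{thm}\label{thm:main}
Suppose that each buyer has an arbitrary downward-closed constraint and a linear, submodular or XOS valuation. Then SPI admits a $2/11$-competitive algorithm that posts anonymous item prices, which vary over time.
\end{thm}

Our second result settles the matroid case.

\begin{thm}\label{thm:matroid}
SPI admits a $1/2$-competitive algorithm for buyers with linear valuations and matroid constraints, and for buyers with gross substitutes valuations.
\end{thm}

This is optimal, by the single-good upper bound of \cite{KSSW22}. Rank-one matroids give the unit-demand case, for which the ratio $1/2$ is due to \cite{ANNS26}. Our proof is different and applies to other constraints too; see Table~\ref{tab:results}.

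\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Valuation & Constraint & Ratio in \cite{PW24} & This paper\\
\midrule
linear & downward-closed & $c/2$ & $2/11$\\
monotone submodular & downward-closed & $(1-1/e)\,c/2$ & $2/11$\\
submodular & downward-closed & $c/400$ & $2/11$\\
XOS & downward-closed & open & $2/11$\\
linear & matroid & $0.316$ & $1/2$ (optimal)\\
linear & bipartite matching & below $0.317$ & $0.387$\\
linear & matching & below $0.317$ & $1/3$\\
monotone submodular & matroid & about $0.2$ & $1/4$\\
\bottomrule
\end{tabular}
\caption{Competitive ratios against the prophet, ignoring computation. The submodular bounds of \cite{PW24} require a monotone CRS.}
\label{tab:results}
\end{table}

Finally, we return to the ex-ante benchmark. Call a CRS \emph{sequential} if it examines elements one at a time, in an order that it may choose adaptively, and decides irrevocably on each. Online and random-order schemes \cite{FSZ16,LS18} are sequential.

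\begin{thm}\label{thm:exante}
If valuations are linear and every buyer's constraint has a sequential $c$-balanced CRS, then SPI admits an ex-ante $\frac{c}{1+c}$-competitive algorithm. For every rational $c\in(0,1]$, no larger ex-ante ratio holds for all such instances.
\end{thm}

These results have two limitations. We do not close the gap between $2/11$ and $1/2$ for general constraints, so $c/2$ remains the better bound when $c>4/11$ and our other results do not apply. Also, unlike \cite{PW24,ANNS26}, we make no claims about running time.

\subsection{Technical Overview}

\paragraph{Pricing by present items.} Like \cite{PW24}, we work with the \emph{present} items, those that have not perished, whether sold or not. We price each item at the utility that future buyers are expected to draw from it, given the other present items. Such prices exist by a fixed-point argument. (A fixed point of item values, there static, also appears in \cite{ANNS26}.) We then split value into price and utility, as Feldman, Gravin and Lucier \cite{FGL15} do.

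The difficulty is that an item's price fluctuates as its complements come and go, and the prophet may sell it at the peak. The price is a nonnegative supermartingale, so its peak exceeds $\theta$ times its mean with probability at most $1/\theta$. This tail is not integrable, which is the familiar obstacle to prophet inequalities for dependent values.

We overcome it by adding an independent copy of the supply and splitting all items at random between two markets. These markets are independent copies of the original one. Each item of the prophet has a price in both, and with probability $1/2$ it lies in the one where it is cheaper. The \emph{smaller} of the two prices has a peak with tail $1/\theta^2$, which is integrable. Symmetry between independent copies also drives the mirror lemma of Correa and Cristi \cite{CC23}, in a different form.

\paragraph{Scanning instead of looking.} For matroids, the greedy algorithm can commit to taking a good before it learns whether the good is in stock. We let it inspect only as much of the inventory as it needs. The uninspected inventory then remains a Poisson process of known density. Adding dummy items restores the full density, so successive buyers behave independently. It remains to bound the probability that a given find is real, which is a one-line calculation.

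\section{Preliminaries}

\subsection{Problem statement}

We use the model of \cite{PW24}. There are finite sets $\calG$ of goods and $\calB$ of buyer types. Items of good $i$ arrive at Poisson rate $\lambda_i>0$, and each perishes after an $\Exp(\mu_i)$ time. An item is \emph{present} from its arrival until it perishes, and \emph{available} while it is present and unsold. The seller can track presence by drawing a fresh $\Exp(\mu_i)$ clock for each sold item.

Buyers of type $j$ arrive at Poisson rate $\gamma_j$. They have a downward-closed constraint $\calF_j\subseteq2^\calG$ and a valuation $f_j\geq0$ with $f_j(\emptyset)=0$. When one arrives, the seller hands over one available item of each good in some $S\in\calF_j$ and gains $f_j(S)$. All arrival processes and lifetimes are independent, and the market starts empty.

An algorithm's \emph{average reward} is the $\liminf$, as $T\to\infty$, of its expected reward in $[0,T]$ divided by $T$. We let $\optoff$ be the corresponding $\limsup$ for the best allocation in hindsight. An algorithm is $\alpha$-competitive if its average reward is at least $\alpha\cdot\optoff$.

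For a vector $a$, write $a(S)=\sum_{i\in S}a_i$. A valuation is \emph{XOS} if $f(S)=\max_{a\in\calA}a(S)$ for a finite set $\calA\subseteq\R_{\geq0}^\calG$ of \emph{clauses}. A clause attaining the maximum \emph{supports} $S$. The following is standard.

\begin{obs}\label{obs:xos}
If $f$ is XOS or submodular and $\calF$ is downward-closed, then the valuation $\hat f(S):=\max\{f(S'): S'\subseteq S,\ S'\in\calF\}$ is XOS.
\end{obs}
\begin{proof}
Fix $S$ and a maximizer $S'$. If $f$ is XOS, let $a$ be a clause supporting $S'$, set to zero outside $S'$. If $f$ is submodular, order $S'$, let $a_i$ be the marginal value of $i\in S'$ given its predecessors, and let $a$ vanish elsewhere. Then $a_i\geq f(S')-f(S'\setminus\{i\})\geq0$. In both cases $a(S)=\hat f(S)$, and $a(U)\leq f(U\cap S')\leq\hat f(U)$ for every $U$.
\end{proof}

We therefore replace $f_j$ by $\hat f_j$, and treat buyers as unconstrained, with clause sets $\calA_j$. To give a buyer the set $S$ means to sell its best feasible subset and discard the rest. At nonnegative prices, the replacement does not change a buyer's maximum utility.

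\subsection{The presence process}

Let $P_t\in\calN:=\mathbb Z_{\geq0}^\calG$ count the present items of each good at time $t$. This Markov chain does not depend on the algorithm. With $\one_i$ the $i$th unit vector, its generator is
\[
(L\phi)(P)=\sum_i\lambda_i\big(\phi(P+\one_i)-\phi(P)\big)+\sum_i\mu_iP_i\big(\phi(P-\one_i)-\phi(P)\big).
\]
In the stationary distribution, the coordinates are independent Poisson variables with means $\rho_i:=\lambda_i/\mu_i$. Started empty, $P_t$ is dominated by this distribution and converges to it. Inside expectations, $P$ always denotes a stationary sample. We write $i\in P$ if $P_i\geq1$, and $w_i:=\Pr[i\in P]=1-e^{-\rho_i}$.

For bounded $\phi$, the Poisson distribution satisfies
\begin{equation}\label{eq:poisson}
\E[P_i\,\phi(P-\one_i)]=\rho_i\,\E[\phi(P)].
\end{equation}
Let $D_i\phi(P):=\phi(P+\one_i)-\phi(P)$. By \eqref{eq:poisson}, for bounded $\phi$ and $\psi$,
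\begin{equation}\label{eq:dirichlet}
\calE(\phi,\psi):=\sum_i\lambda_i\,\E[D_i\phi\cdot D_i\psi]=-\E[\phi\cdot L\psi].
\end{equation}
In particular, $\E[L\psi]=0$. We use the thinning, superposition and marking theorems for Poisson processes freely, as well as the Mecke equation; see \cite{LP17}.

\subsection{The relaxations}

For linear valuations $(v_{ij})$, the ex-ante relaxation of \cite{PW24} is
\[
\LP:=\max\Big\{\sum_{i,j}v_{ij}x_{ij}\ :\ \sum_jx_{ij}\leq\lambda_i,\quad 0\leq x_{ij}\leq\gamma_jw_i,\quad (x_{ij}/\gamma_j)_{i}\in\calP_{\calF_j}\Big\}.
\]
An algorithm is \emph{ex-ante $\alpha$-competitive} if its average reward is at least $\alpha\cdot\LP$. For Theorem~\ref{thm:matroid} we use another bound on the prophet.

\begin{lem}\label{lem:static}
For every $p\in\R_{\geq0}^\calG$,
\[
\optoff\leq\sum_i\lambda_ip_i+\sum_j\gamma_j\,\E\Big[\max_{S\subseteq P}\big(f_j(S)-p(S)\big)\Big].
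\]
\end{lem}
\begin{proof}
Write the value of each sale as $p(S)+(f_j(S)-p(S))$. Each item is sold at most once, which bounds the first terms. For the second terms, each $S$ consists of present goods, buyers arrive independently of $P_t$, and $P_t$ is dominated by $P$.
\end{proof}

\section{XOS Stationary Prophet Inequalities}

In this section we prove Theorem~\ref{thm:main}.

\subsection{The main algorithm}

Our prices are given by functions $W_i:\calN\to\R_{\geq0}$. An item of good $i$ costs $W_i$ evaluated at the \emph{other} present items, so for $i\in P$ the price is $p_i(P):=W_i(P-\one_i)$. If all present goods were available, a buyer of type $j$ would have utility
\begin{equation}\label{eq:utility}
u_j(P):=\max_{a\in\calA_j}\ \sum_{i\in P}\big(a_i-p_i(P)\big)^+.
\end{equation}
A \emph{selection} $\varphi$ specifies, for each $j$ and $P$, a distribution $\varphi_j(P)$ over the clauses attaining this maximum. We share the utility drawn from good $i$ equally among its present items. That is, we define $r_i:\calN\to\R_{\geq0}$ by
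\begin{equation}\label{eq:share}
P_i\cdot r_i(P-\one_i):=\sum_j\gamma_j\,\E_{a\sim\varphi_j(P)}\Big[\big(a_i-p_i(P)\big)^+\Big]\qquad\text{for }i\in P.
\end{equation}
We want each item's price to equal its expected total share until it perishes. The next lemma, proved in Appendix~\ref{app:fixed}, provides such prices.

\begin{lem}\label{lem:fixed}
There are bounded functions $W_i\geq0$ and a selection $\varphi$ such that, for all $i\in\calG$,
\begin{equation}\label{eq:fixed}
\mu_iW_i-LW_i=r_i.
\end{equation}
\end{lem}

\begin{algorithm}[h]
\caption{The posted-price algorithm}\label{alg:prices}
\begin{algorithmic}[1]
\Require the functions $W_i$ of Lemma~\ref{lem:fixed}
\For{each buyer, arriving at time $t$}
\State Offer every available good $i$ at price $p_i(P_t)$.
\State Let the buyer take any utility-maximizing bundle.
\EndFor
\end{algorithmic}
\end{algorithm}

We compare both the algorithm and the prophet with
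\[
\Val:=\sum_i\lambda_i\,\E[W_i(P)].
\]
Taking expectations in \eqref{eq:fixed} gives $\mu_i\E[W_i]=\E[r_i]$. So by \eqref{eq:poisson} and \eqref{eq:share},
\begin{equation}\label{eq:val}
\Val=\sum_i\rho_i\,\E[r_i(P)]=\E\Big[\sum_iP_i\,r_i(P-\one_i)\Big]=\sum_j\gamma_j\,\E[u_j(P)].
\end{equation}

\subsection{Lower bounding the algorithm's reward}

\begin{lem}\label{lem:alg}
The average reward of Algorithm~\ref{alg:prices} is at least $\Val$.
\end{lem}
\begin{proof}
Let $Q_t\leq P_t$ count the available items. Let $V_t:=\sum_iQ_{t,i}\,W_i(P_t-\one_i)$ be their total price. We compute the drift of $V_t$ plus the reward so far, at a state $(Q,P)$.

First consider arrivals and perishing of items. Seen from an available item of good $i$, the other present items are in state $P-\one_i$ and evolve with generator $L$. The item itself perishes at rate $\mu_i$. A new item of good $i$ adds a term $W_i(P)$. By \eqref{eq:fixed}, these events contribute drift
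\[
\sum_i\lambda_iW_i(P)+\sum_iQ_i\,(LW_i-\mu_iW_i)(P-\one_i)=\sum_i\lambda_iW_i(P)-\sum_iQ_i\,r_i(P-\one_i).
\]

Next consider buyers. A sale leaves $P$ unchanged, adds the bundle's value to the reward, and subtracts its price from $V_t$. The net change is the buyer's utility. For each of the buyer's clauses $a$, this is at least $\sum_{i:Q_i\geq1}(a_i-p_i(P))^+$. Averaging over $a\sim\varphi_j(P)$, buyers contribute drift at least
\[
\sum_{i:Q_i\geq1}P_i\,r_i(P-\one_i)\geq\sum_iQ_i\,r_i(P-\one_i).
\]

The total drift is thus at least $\sum_i\lambda_iW_i(P_t)$, whose expectation tends to $\Val$. Rates and jumps are at most linear in $\sum_iP_{t,i}$, which has bounded moments, so we may integrate the drift over $[0,T]$. Since $\E[V_T]$ is bounded, dividing by $T$ proves the lemma.
\end{proof}

\subsection{Upper bounding the prophet's reward}

The key is the following maximal inequality, which we prove in Section~\ref{sec:maximal}.

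\begin{lem}\label{lem:maximal}
Let $\mu>0$, and let $W:\calN\to\R_{\geq0}$ be bounded, with $LW\leq\mu W$. Let $(P^1_t)$ and $(P^2_t)$ be independent stationary presence processes, and let $\tau\sim\Exp(\mu)$ be independent of both. Then
\[
\E\Big[\sup_{0\leq t<\tau}\min\big\{W(P^1_t),W(P^2_t)\big\}\Big]\leq\frac32\,\E[W(P)].
\]
\end{lem}

By \eqref{eq:fixed}, the lemma applies to each $W_i$ with $\mu=\mu_i$.

\begin{lem}\label{lem:prophet}
$\optoff\leq\frac{11}{2}\,\Val$.
\end{lem}
\begin{proof}
View the items as a Poisson process $\omega$ of triples (good, arrival time, lifetime). Extend it to negative arrival times, so that it is stationary. Fix $T$ and a best allocation in hindsight for $[0,T]$. This allocation is a function of $\omega$ and the buyers, and it uses only items arriving in $[0,T]$.

For each bundle sold, fix a supporting clause. For a sold item $e$, let $a_e$ be the entry of this clause for $e$'s good, and let $t_e$ be the time of sale. The prophet's reward is $\sum_{e\text{ sold}}a_e$.

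\smallskip\noindent\emph{Two markets.} Let $\omega'$ be an independent copy of $\omega$. Color each item of $\omega\cup\omega'$ independently and uniformly with a color $b\in\{1,2\}$. The color classes $\omega^1$ and $\omega^2$ are independent copies of $\omega$, and are independent of the buyers. Let $P^1_t$ and $P^2_t$ be their presence processes.

For an item $e\in\omega$ of good $i$, let $X^b_e(t)$ be $W_i$ evaluated at the items of $\omega^b\setminus\{e\}$ present at time $t$. This has two properties:
\begin{enumerate}
\item[(a)] If $e$ has color $b$ and is present at time $t$, then $X_e^b(t)=p_i(P^b_t)$.
\item[(b)] Neither $X_e^1$ nor $X_e^2$ depends on the color of $e$.
\end{enumerate}
Let $\pi_e$ be the supremum of $\min\{X^1_e(t),X^2_e(t)\}$ over the times at which $e$ is present.

\smallskip\noindent\emph{Prices.} By the Mecke equation, the items other than a typical $e$ are distributed as the original processes, independently of $e$'s lifetime. So Lemma~\ref{lem:maximal} gives
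\begin{equation}\label{eq:pricebound}
\E\Big[\sum_{e\in\omega\text{ arriving in }[0,T]}\pi_e\Big]\leq T\sum_i\lambda_i\cdot\frac32\,\E[W_i(P)]=\frac32\,T\,\Val.
\end{equation}

\smallskip\noindent\emph{Utilities.} Suppose that a buyer of type $j$ arrives at time $t$ and gets the set of items $S$ from the prophet. These items belong to distinct goods. By (a) and \eqref{eq:utility}, for each $b$,
\[
u_j(P^b_t)\geq\sum_{e\in S\text{ of color }b}\big(a_e-X^b_e(t)\big)^+.
\]
Sum this over both colors and all buyers in $[0,T]$, and take expectations. By \eqref{eq:val}, the left side becomes $2T\,\Val$. On the right, (b) and the fact that the allocation ignores colors let us average over each item's own color. Hence
\[
2T\,\Val\geq\E\Big[\sum_{e\text{ sold}}\frac12\sum_{b=1}^2\big(a_e-X^b_e(t_e)\big)^+\Big]\geq\frac12\,\E\Big[\sum_{e\text{ sold}}(a_e-\pi_e)\Big].
\]
Each item is sold at most once, and $\pi_e\geq0$. With \eqref{eq:pricebound}, the prophet's expected reward in $[0,T]$ is therefore at most $(4+\frac32)\,T\,\Val$.
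\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Observation~\ref{obs:xos} with Lemmas~\ref{lem:alg} and~\ref{lem:prophet}.
\end{proof}

\subsection{The maximal inequality}\label{sec:maximal}

We use a form of the classical Dirichlet principle for reversible chains (see, e.g., \cite{AF02}). Appendix~\ref{app:dirichlet} gives its short proof.

\begin{lem}\label{lem:hit}
Let $(P_t)$ be a stationary presence process, and let $\tau\sim\Exp(\mu)$ be independent of it. If $\phi$ is bounded and $\phi\geq1$ on $A\subseteq\calN$, then
\[
\Pr[P_t\in A\text{ for some }0\leq t<\tau]\leq\E[\phi^2]+\calE(\phi,\phi)/\mu.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:maximal}]
Let $M$ be the supremum in the statement. Fix $\theta>0$, and set $h:=\min\{1,W/\theta\}$ and $\psi:=h^{3/2}$. We have $Lh\leq\mu h$. Indeed, $Lh\leq0$ where $h=1$, and $Lh\leq LW/\theta\leq\mu h$ elsewhere.

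By Cauchy--Schwarz, all $x,y\geq0$ satisfy
\[
\big(x^{3/2}-y^{3/2}\big)^2=\Big(\int_y^x\tfrac32\sqrt s\,ds\Big)^2\leq\tfrac98\,(x-y)(x^2-y^2).
\]
With \eqref{eq:dirichlet}, this gives
\[
\calE(\psi,\psi)\leq\tfrac98\,\calE(h^2,h)=\tfrac98\,\E[(1-h^2)\,Lh]\leq\tfrac98\,\mu\,\E[h-h^3].
\]

The pair $(P^1_t,P^2_t)$ is itself a stationary presence process, on two copies of $\calG$. Apply Lemma~\ref{lem:hit} to it with $\phi(P^1,P^2):=\psi(P^1)\psi(P^2)$, which equals $1$ when both values of $W$ exceed $\theta$. Here $\E[\phi^2]=\E[h^3]^2$ and $\calE(\phi,\phi)=2\,\E[h^3]\,\calE(\psi,\psi)$. So
\[
\Pr[M>\theta]\leq\tfrac94\,\E[h^3]\,\E[h]-\tfrac54\,\E[h^3]^2=\E\Big[\tfrac98\big(h_1^3h_2+h_1h_2^3\big)-\tfrac54\,h_1^3h_2^3\Big],
\]
where $h_b:=h(P^b_0)$.

The expression inside the last expectation is nonnegative, so we may integrate it over $\theta$ first. Let $x\leq y$ be the two values $W(P^1_0)$ and $W(P^2_0)$. If $x=0$, the integral is zero. Otherwise, let $u:=y/x\geq1$. The ranges $\theta\leq x$, $x<\theta\leq y$ and $\theta>y$ contribute, respectively,
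\[
x,\qquad x\Big(\tfrac98\ln u-\tfrac1{16}(1-u^{-2})\Big),\qquad x\Big(\tfrac38+\tfrac18u^{-2}\Big).
\]
Their sum is $x\,k(u)$, where $k(u):=\frac{21}{16}+\frac98\ln u+\frac3{16}u^{-2}$. Now $k(1)=\frac32$, and
\[
\tfrac34-k'(u)=\tfrac38\,(u^{-1}-1)^2(u^{-1}+2)\geq0.
\]
Hence $x\,k(u)\leq\frac34x(1+u)=\frac34(x+y)$, and so $\E[M]\leq\frac32\,\E[W(P)]$.
\end{proof}

\section{Optimal Stationary Prophet Inequalities for Matroids}

In this section we prove Theorems~\ref{thm:matroid} and~\ref{thm:exante}. Both follow from a reduction to the query-commit model of stochastic matching \cite{CIKMR09,GKS19}.

\begin{Def}
A \emph{query-commit strategy} $\sigma$ queries distinct goods adaptively, possibly at random, and may stop at any point. A query reveals whether the good is present, and if it is, the strategy must take it. We write $\sigma(P)$ for the set taken when the present items are $P$.
\end{Def}

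Since goods are present independently, $\Pr[i\in\sigma(P)]=w_i\cdot\Pr[\sigma\text{ queries }i]$.

\begin{thm}\label{thm:qc}
Suppose that valuations are XOS, and that query-commit strategies $\sigma_j$ satisfy
\begin{equation}\label{eq:load}
\sum_j\gamma_j\Pr[i\in\sigma_j(P)]\leq\kappa\lambda_i\qquad\text{for all }i\in\calG.
\end{equation}
Then Algorithm~\ref{alg:scan} has average reward at least $\frac1{1+\kappa}\sum_j\gamma_j\,\E[f_j(\sigma_j(P))]$.
\end{thm}

\subsection{The scanning algorithm}

Give each good $i$ a circle $C_i$ of circumference $\rho_i$, and place each arriving item uniformly at random on its circle. For $x\in C_i$, let $s(x)$ be the last time that $x$ was scanned, initially $0$. Define
\[
\alpha_t(x):=1-e^{-\mu_i(t-s(x))}.
\]

\begin{algorithm}[h]
\caption{The scanning algorithm}\label{alg:scan}
\begin{algorithmic}[1]
\Require query-commit strategies $\sigma_j$
\For{each buyer, of type $j$, arriving at time $t$}
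\State Add to the circles a Poisson process of dummy items, of density $1-\alpha_t$.
\State Run $\sigma_j$. To answer a query to $i$, scan $C_i$ clockwise from a uniformly random point, until an available or dummy item is found or the circle is exhausted. Report that $i$ is present if and only if an item was found.
\State Give the buyer the real items found.
\State Delete all dummies, and set $s(x)\gets t$ on all scanned arcs.
\EndFor
\end{algorithmic}
\end{algorithm}

A buyer's \emph{record} consists of the queries, the scanned arcs and the positions of the items found. It does not say which of these items are real.

\begin{lem}\label{lem:scan}
Condition on all buyers' arrival times and types. Consider a buyer of type $j$ arriving at time $t$, and condition also on the records of earlier buyers. Then:
\begin{enumerate}
\item[(i)] The available items form a Poisson process of density $\alpha_t$.
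\item[(ii)] The buyer's record is distributed as that of $\sigma_j$ run on a Poisson process of density $1$. In particular, it is independent of the earlier records.
\item[(iii)] Given also this record, an item found at $x$ is real with probability $\alpha_t(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
We argue by induction over buyers. Initially there are no items, and $\alpha_0=0$. Over a period of length $\delta$ with no buyers, perishing and arrivals turn a Poisson process of density $\alpha$ on $C_i$ into one of density $\alpha e^{-\mu_i\delta}+1-e^{-\mu_i\delta}$. This is how $\alpha_t$ evolves. So it suffices to show that (i) implies (ii) and (iii), and that it still holds after the sale.

Given (i), the available and dummy items together form a Poisson process of density $1$. Each of its points $x$ is real independently with probability $\alpha_t(x)$. The record depends only on the positions of the points and on fresh randomness, which gives (ii) and (iii).

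Each circle is scanned at most once, and only up to the first point found. By the strong Markov property of the Poisson process, conditioning on the record does not change the law of the points on unscanned arcs, nor of which ones are real. After the sale, the scanned arcs hold no available items, and $\alpha_t$ is reset to $0$ on them. So (i) is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qc}]
On a Poisson process of density $1$, a query to $i$ finds an item with probability $w_i$. So by (ii), the set of goods found by a buyer of type $j$ is distributed as $\sigma_j(P)$. The arc scanned by this query has expected length $\E[\min\{\Exp(1),\rho_i\}]=w_i$. By rotational symmetry, it covers any fixed $x\in C_i$ with probability $w_i/\rho_i$. Hence the buyer scans $x$ with probability $\Pr[i\in\sigma_j(P)]/\rho_i$.

By (ii), buyers and their records form an independently marked Poisson process. The times at which $x$ is scanned therefore form a Poisson process, of rate $\nu_i\leq\kappa\mu_i$ by \eqref{eq:load}. So $t-s(x)$ is distributed as $\min\{t,\Exp(\nu_i)\}$, and
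\[
\E[\alpha_t(x)]=\int_0^t\mu_ie^{-\mu_iy}e^{-\nu_iy}\,dy\geq\frac{1-e^{-\mu_it}}{1+\kappa}.
\]

The arrival of a buyer at time $t$, and that buyer's type and record, are independent of $\alpha_t$ just before the arrival. By (iii), given the type and record, each item found is real with probability at least $(1-o(1))/(1+\kappa)$, as $t\to\infty$. Now take a clause supporting the set of goods found. The buyer's value is at least the sum of its entries over the real finds, and the theorem follows by linearity of expectation.
\end{proof}

\subsection{Competing with the prophet}

\begin{cor}\label{cor:qc}
Let valuations be XOS, and let $\beta,\kappa>0$. Suppose that for each type $j$ and each $p\in\R_{\geq0}^\calG$, some query-commit strategy $\sigma$ satisfies
\[
\E\big[f_j(\sigma(P))-p(\sigma(P))\big]\geq\E\Big[\max_{S\subseteq P}\big(\beta f_j(S)-\kappa\,p(S)\big)\Big].
\]
Then SPI admits a $\frac{\beta}{1+\kappa}$-competitive algorithm.
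\end{cor}
\begin{proof}
Maximize $\sum_j\gamma_j\E[f_j(\sigma_j(P))]$ over randomized strategies, subject to \eqref{eq:load}. This is a finite linear program, and it is feasible. By duality, its value is
\[
\min_{p\geq0}\Big\{\kappa\sum_i\lambda_ip_i+\sum_j\gamma_j\max_\sigma\E\big[f_j(\sigma(P))-p(\sigma(P))\big]\Big\}.
\]
By the hypothesis, and Lemma~\ref{lem:static} with prices $(\kappa/\beta)p$, this is at least $\beta\cdot\optoff$. Now apply Theorem~\ref{thm:qc}.
\end{proof}

The \emph{greedy strategy} repeatedly queries a good of largest positive marginal utility, among the unqueried goods that can feasibly be added. It takes the same set as the usual greedy algorithm run on the present goods.

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
For a linear valuation and a matroid, the greedy algorithm finds a utility-maximizing bundle at any prices. The same is true for gross substitutes valuations, which are submodular and remain gross substitutes when restricted to the present goods; see \cite{PL17}. So Corollary~\ref{cor:qc} applies with $\beta=\kappa=1$.
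\end{proof}

The remaining entries of Table~\ref{tab:results} follow similarly.

\begin{cor}
For linear valuations, SPI admits competitive ratios of $\frac1{k+1}$ for intersections of $k$ matroids, $\frac13$ for matchings, and $\frac{e-1}{2e-1}\approx0.387$ for bipartite matchings. For monotone submodular valuations and matroid constraints, it admits a ratio of $\frac14$.
\end{cor}
\begin{proof}
For linear valuations, use the weights $(v_{ij}-p_i)^+$ and take $\kappa=\beta$. Greedy obtains $\beta=1/k$ of the maximum weight for $k$ matroids, and $\beta=1/2$ for matchings \cite{KH78}. For weighted bipartite graphs with independently present edges, Gamlath, Kale and Svensson \cite{GKS19} give a query-commit strategy that obtains $\beta=1-1/e$ of the expected maximum weight of a matching.

For a monotone submodular $f$, we follow the argument of \cite{FNW78}. Let greedy with prices $2p$ return $A$, and let $S\subseteq P$ be independent. Set $\delta(o):=f(A\cup\{o\})-f(A)-2p_o$, and list the elements of $S$ with $\delta>0$ as $o_1,o_2,\dots$, in decreasing order of $\delta$. By the exchange axiom, one of $o_1,\dots,o_m$ can be added to greedy's first $m-1$ picks. By submodularity, greedy therefore makes an $m$th pick, of marginal utility at least $\delta(o_m)$. Hence
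\[
f(S)-2p(S)\leq f(A)+\sum_{o\in S}\delta(o)\leq2f(A)-2p(A).
\]
So Corollary~\ref{cor:qc} applies with $\beta=1/2$ and $\kappa=1$.
\end{proof}

\subsection{Tight connection to sequential CRS}

\begin{proof}[Proof of Theorem~\ref{thm:exante}]
\emph{The algorithm.} Let $x$ attain $\LP$, and set $z_{ij}:=x_{ij}/\gamma_j\leq w_i$. Run type $j$'s CRS on $(z_{ij})_i$. We may assume that before examining $i$, it decides whether it would select $i$ if $i$ were active. Let $y_{ij}\geq cz_{ij}$ be the probability that it selects $i$.

We define $\sigma_j$ by simulating this CRS. If it would select $i$, then with probability $cz_{ij}/y_{ij}$ (read as $0$ if $z_{ij}=0$) we perform a \emph{real test}. A real test queries $i$ with probability $z_{ij}/w_i$, and reports that $i$ is active if and only if it was queried and is present. In all other cases, we report that $i$ is active according to a private coin of bias $z_{ij}$.

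The CRS sees the correct distribution, and $\sigma_j$ takes a subset of its output. Moreover, $\Pr[i\in\sigma_j(P)]=cz_{ij}$. So \eqref{eq:load} holds with $\kappa=c$, and $\sum_j\gamma_j\E[f_j(\sigma_j(P))]=c\cdot\LP$. Theorem~\ref{thm:qc} gives the ratio $c/(1+c)$.

\smallskip\noindent\emph{Tightness.} Let $c=\ell/K$ for integers $\ell\leq K$. Take $n$ goods with $\mu_i=1$ and $\lambda_i=\lambda\leq c$. Let $w:=1-e^{-\lambda}$, and fix $\eta\in(0,1)$. There are two kinds of buyers.
\begin{itemize}
\item For each good, an unconstrained \emph{low} type arrives at rate $\lambda/w$. It has value $1$ for that good and $0$ for all others.
\item For each coloring of the goods with $K$ colors, a \emph{high} type arrives at rate $\eta K^{-n}$. It has value $1/(c\eta)$ for every good, and may take any set that uses at most $\ell$ colors.
\end{itemize}
A high type has a sequential $c$-balanced CRS: choose $\ell$ colors at random, and select all active goods of these colors. Its polytope contains $(w,\dots,w)$, since $w\leq c$. The relaxation can thus sell each good at rate $\eta w$ to high types and at rate $\lambda-\eta w$ to its low type. So $\LP\geq n(\lambda-\eta w+w/c)$.

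Fix an online algorithm, and let $q_t$ be the expected number of available items at time $t$. Each of these perishes at rate $1$, so the expected reward from low types in $[0,T]$ is at most $n\lambda T-\int_0^Tq_t\,dt$.

A high buyer's coloring is uniform and independent of the inventory. If $m$ goods are available, each color class among them has binomial size, with mean $m/K$ and standard deviation at most $\sqrt{n/K}$. So the buyer gets at most $cm+\sqrt{Kn}$ goods in expectation, and high types yield reward at rate at most $q_t+\sqrt{Kn}/c$.

The average reward is therefore at most $n\lambda+\sqrt{Kn}/c$. Letting $n\to\infty$, $\eta\to0$ and then $\lambda\to0$, the ratio of this bound to our lower bound on $\LP$ tends to $c/(1+c)$.
\end{proof}

\section{Conclusion and Open Questions}

We showed that every downward-closed constraint admits a constant-competitive stationary prophet inequality, and that matroids are no harder than a single good. Several questions remain.

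\paragraph{The optimal constant.} We conjecture that $1/2$ is achievable for all XOS valuations, but could neither prove nor refute this. Our two-market argument loses a factor of $4$ before it accounts for prices, so sharpening Lemma~\ref{lem:maximal} will not suffice.

\paragraph{Offline schemes.} For schemes that are not sequential, the best ex-ante ratio implied by $c$-balancedness lies between $c/2$ and $c/(1+c)$. Where in this range is it?

\paragraph{Computation and richer valuations.} Can prices like those of Lemma~\ref{lem:fixed} be computed efficiently from demand queries? Is a constant ratio achievable for subadditive valuations, as it is over a finite horizon \cite{CC23}?

\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:fixed}}\label{app:fixed}

Let $\bar v$ be the largest entry of any clause, and let $B:=\bar v\sum_j\gamma_j/\min_i\mu_i$. The set $\mathcal W:=[0,B]^{\calG\times\calN}$ is convex, and it is compact and metrizable in the product topology. Given $W\in\mathcal W$ and a selection $\varphi$ for $W$, define $r_i$ by \eqref{eq:share}, and let
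\[
W'_i(P):=\int_0^\infty e^{-\mu_it}\,\E[r_i(P_t)\mid P_0=P]\,dt.
\]
Since $0\leq r_i\leq\bar v\sum_j\gamma_j$, we have $W'\in\mathcal W$. Conditioning on the first jump of the chain gives $\mu_iW'_i-LW'_i=r_i$.

Let $\Phi(W)$ be the set of all $W'$ obtained in this way. It is nonempty. It is also convex, since selections for $W$ form a convex set and $W'$ is linear in $\varphi$.

The graph of $\Phi$ is closed. Indeed, suppose that $W^k\to W$, and that selections $\varphi^k$ for $W^k$ yield $W'^k\to W'$. Along a subsequence, $\varphi^k$ converges pointwise to some $\varphi$. The objective in \eqref{eq:utility} is continuous in $W$, so $\varphi$ is a selection for $W$. The corresponding functions $r_i^k$ are uniformly bounded and converge pointwise. By dominated convergence, $W'\in\Phi(W)$.

The Kakutani--Fan--Glicksberg theorem \cite{Gli52} states that a correspondence with closed graph and nonempty convex values, from a nonempty compact convex subset of a locally convex Hausdorff space to itself, has a fixed point. Any $W\in\Phi(W)$ satisfies \eqref{eq:fixed}. \qed

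\subsection{Proof of Lemma~\ref{lem:hit}}\label{app:dirichlet}

Let $H(P)$ be the probability that the chain started at $P$ is in $A$ at some time before $\tau$. Set $\nu:=H-LH/\mu$. Outside $A$, conditioning on the first jump gives $\nu=0$. On $A$ we have $H=1$, so $LH\leq0$ and $\nu\geq0$.

The form $\langle\psi,\psi'\rangle:=\E[\psi\psi']+\calE(\psi,\psi')/\mu$ is an inner product on bounded functions. By \eqref{eq:dirichlet}, $\langle\psi,H\rangle=\E[\psi\nu]$ for every bounded $\psi$. Taking $\psi=1$, $H$ and $\phi$ in turn,
\[
\E[H]=\E[\nu]=\langle H,H\rangle\leq\langle\phi,H\rangle\leq\sqrt{\langle\phi,\phi\rangle\,\langle H,H\rangle}.
\]
Hence $\E[H]\leq\langle\phi,\phi\rangle$. \qed

\end{document}
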